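\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\oM}{\overline M}
\newcommand{\be}{\bar e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

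\title{Oort's conjecture on the Ekedahl-Oort strata of the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K10, 11G10, 14G35}

\begin{document}

\begin{abstract}
Oort conjectured that a generic principally polarized supersingular abelian variety of dimension $g\geq 2$ has automorphism group $\{\pm1\}$. This paper concerns the same question on the intersection of the supersingular locus with an arbitrary Ekedahl-Oort stratum. For $p\geq5$, we show that the answer is positive exactly when the elementary sequence $\phi$ of the stratum satisfies $\phi(\lfloor g/2\rfloor+1)>0$. This solves a classification problem of Shimada and Takamatsu. For every odd $p$ we determine the generic automorphism group on each irreducible component, and for $p=2,3$ we show that it is $\{\pm1\}$ outside an exponentially small proportion of the strata.
\end{abstract}

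\maketitle

\section{Introduction}

This paper studies the automorphisms of supersingular abelian varieties with prescribed $p$-torsion. Let $\cA_g$ be the moduli space of principally polarized abelian varieties of dimension $g\geq2$ over $k=\overline{\mathbb F}_p$, and let $\cS_g$ be its supersingular locus. The isomorphism class of the $p$-torsion group scheme divides $\cA_g$ into $2^g$ Ekedahl-Oort strata $\cA_{g,\phi}$, indexed by elementary sequences $\phi$. We write $\cS_{g,\phi}=\cS_g\cap\cA_{g,\phi}$.

On every Newton stratum other than $\cS_g$, large monodromy forces the generic automorphism group to be $\{\pm1\}$ \cite{CO11}. Oort \cite[Problem~4]{EMO01} conjectured that the same conclusion holds on $\cS_g$, where all endomorphism rings have rank $4g^2$. After work in low dimension \cite{Ibu20,KP19,KYY21,Dra24}, and for even $g$ and $p\geq5$ \cite{KY24}, Viehmann \cite{Vie26} proved the conjecture except when $p=2$ and $g\leq4$. In those three cases it is false \cite{Ibu20,KYY21,KY24}.

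Much less is known on the smaller strata. We say that \emph{Oort's conjecture holds on $\cS_{g,\phi}$} if the automorphism group is $\{\pm1\}$ on a dense open subset of $\cS_{g,\phi}$. The original conjecture is the case $\phi=(0,1,\dots,g-1)$. For even $g$ and $p\geq5$, Karemaker and Yu \cite{KY24} proved it on the largest stratum contained in $\cS_g$. For odd $p$, they later treated a subvariety of $\cS_g$ of dimension $g-1$ and generic $a$-number $g-2$ \cite{KY26}. The closest results to ours are those of Shimada and Takamatsu \cite{ST26}, who assume $p\geq5$. They treat the strata contained in $\cS_g$ with maximal support when $g$ is even, and the strata of positive Coxeter type that are not contained in $\cS_g$. They ask for a classification of the strata on which the conjecture holds, and for the smallest dimension of such a stratum \cite[\S1]{ST26}.

These results on strata rest on explicit descriptions of irreducible components, which are not available for general $\phi$. In this paper we treat all strata at once. The main fact that we use about a component is that it is stable under an Iwahori subgroup, which follows from work of Zhou and Zhu \cite{ZZ20}.

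First, in Section~\ref{sec:structure}, we attach to each component an integer, its \emph{depth}, which measures the degree of the generic minimal isogeny $(\widetilde A,\widetilde\lambda)\to(A,\lambda)$ from a superspecial abelian variety. In Proposition~\ref{prop:depth}, we bound the depth in terms of $\phi$.

Second, in Section~\ref{sec:odd}, we assume that $p$ is odd. In Theorem~\ref{thm:generic}, we prove that on a dense open subset of every $\cS_{g,\phi}$ one has
\[
\Aut(A,\lambda)=\{\gamma\in\Aut(\widetilde A,\widetilde\lambda)\mid \gamma\text{ acts on }\ker\widetilde\lambda\text{ as }\pm1\}.
\]
In Theorem~\ref{thm:classification}, we deduce that for $p\geq5$ and nonempty $\cS_{g,\phi}$,
\[
\text{Oort's conjecture holds on }\cS_{g,\phi}\quad\Longleftrightarrow\quad \phi(\lfloor g/2\rfloor+1)>0 .
\]
In particular, it holds whenever $\cA_{g,\phi}$ is not contained in $\cS_g$. Corollary~\ref{cor:dimension} gives the smallest dimension. This answers both of the questions above for $p\geq5$.

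Third, in Section~\ref{sec:small}, we turn to $p=2$ and $p=3$, where this criterion is false. We do not obtain a complete classification for these primes. Theorem~\ref{thm:small} gives sufficient conditions, including $a$-number at most $g/3$ for $p=3$ and at most $g/5$ for $p=2$. They cover all but an exponentially small proportion of the strata. For the open stratum, our results give a new proof of Viehmann's theorem in every case except $(g,p)=(2,3)$.

As in \cite{KY24,Vie26,ST26}, we pass to a Rapoport-Zink space and finish by using that a congruence subgroup is torsion-free. Parahoric stabilizers and root subgroups also appear in \cite{ST26}. The new step is to study the ring of endomorphisms shared by all points of a component. This ring is normalized by an Iwahori subgroup, and its associated graded ring is therefore severely constrained by the leading term of a single vector.

\section{Background}

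Throughout, $g\geq2$, $W=W(k)$, $K=W[1/p]$, and $\sigma$ is the Frobenius of $K$. We normalize the valuation by $\ord(p)=1$, and we use contravariant Dieudonn\'e theory.

\subsection{Ekedahl-Oort Strata}

We recall some facts from \cite{Oor01}. An \textbf{elementary sequence} is a sequence of integers $\phi=(\phi(1),\dots,\phi(g))$ such that $\phi(i)-\phi(i-1)\in\{0,1\}$, where $\phi(0)=0$. We extend it to $\{0,\dots,2g\}$ by $\phi(2g-i)=\phi(i)+g-i$, and we write $\phi^n$ for its $n$-th iterate.

Let $M$ be a principally quasi-polarized Dieudonn\'e module of rank $2g$. On $\oM=M/pM$ we have $\ker F=V\oM$ and $\ker V=F\oM$. There is a unique $\phi$, the \textbf{type} of $M$, for which $\oM$ admits a \textbf{final filtration} $\oM_0\subset\cdots\subset\oM_{2g}$ with
\begin{equation}\label{eq:final}
\dim\oM_i=i,\qquad F\oM_i=\oM_{\phi(i)},\qquad V^{-1}\oM_i=\oM_{g+i-\phi(i)}.
\end{equation}
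The stratum $\cA_{g,\phi}$ consists of the points of type $\phi$. It has dimension $\sum_{i=1}^g\phi(i)$, and its $a$-number is
\[
a(\phi)=\dim M/(FM+VM)=g-\phi(g).
\]

\subsection{The Supersingular Isocrystal}

Let $N$ be the $K$-vector space with basis $e_0,\dots,e_{2g-1}$. Define $e_i$ for all $i\in\mathbb Z$ by $e_{i+2g}=-pe_i$. Let $F$ be the $\sigma$-linear operator with $Fe_i=e_{i+g}$, and let $V=pF^{-1}$. Unless stated otherwise, congruences between indices are taken modulo $2g$. Put
\[
i'=-1-i,\qquad \epsilon(i)=(-1)^{\lfloor i/g\rfloor},
\]
so that $\epsilon(i')=-\epsilon(i)$ and $i'\not\equiv i$. Define an alternating form on $N$ by
\[
\langle e_i,e_j\rangle=\begin{cases}\epsilon(i)(-p)^{m-1}&\text{if }j=i'+2gm,\\ 0&\text{if }j\not\equiv i'.\end{cases}
\]
Then $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$, and $N$ is the polarized isocrystal of every point of $\cS_g$.

A \textbf{Dieudonn\'e lattice} is a $W$-lattice $M\subset N$ that is stable under $F$ and $V$. It is \textbf{superspecial} if $FM=VM$. The lattices $L_n=\sum_{i\geq n}We_i$ are superspecial, and they satisfy
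\[
\dim L_n/L_{n+1}=1,\qquad FL_n=VL_n=L_{n+g},\qquad L_n^\vee=L_{-n}.
\]
Let $J$ be the group of elements of $\Sp(N)$ that commute with $F$, and let $I\subset J$ be the subgroup that preserves every $L_n$. The $\sigma^2$-linear operator $-V^{-1}F$ fixes each $e_i$. Hence, in this basis, superspecial lattices and elements of $J$ are defined over the unramified quadratic extension of $\mathbb Q_p$.

We use two facts from \cite{LO98}. First, a self-dual superspecial module is determined up to isomorphism by its rank, and so is a superspecial module $\Lambda$ with $\Lambda^\vee=F\Lambda$ \cite[Proposition~6.1]{LO98}. Second, every Dieudonn\'e lattice $M$ lies in a smallest superspecial lattice $M^+$. If $M$ belongs to a point $(A,\lambda)$ of $\cS_g$, then $M\subset M^+$ corresponds to the \textbf{minimal isogeny} $\widetilde A\to A$ \cite[1.8]{LO98}. We write $\widetilde\lambda$ for the pullback of $\lambda$. The Dieudonn\'e module of $\ker\widetilde\lambda$ is $M^+/(M^+)^\vee$.

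\subsection{Uniformization and Stabilizers}\label{sec:unif}

The self-dual Dieudonn\'e lattices in $N$ are the $k$-points of a reduced Rapoport-Zink space $\cN$. This is a separated scheme, locally of finite type over $k$, with an action of $J$. Its irreducible components are projective, and containment in a fixed Dieudonn\'e lattice is a closed condition \cite[Chapters~2 and~3]{RZ96}. Let $\cN_\phi\subset\cN$ be the locus of type $\phi$.

Choose a superspecial point $(A_0,\lambda_0)$ of $\cA_g$ and an isomorphism of its polarized Dieudonn\'e module with $L_0$. The unitary group $\Gamma$ of $\End(A_0)[1/p]$ for the Rosati involution then becomes a discrete subgroup of $J$. Every Dieudonn\'e lattice $M$ defines a quasi-polarized abelian variety $(A_M,\lambda_M)$, and
\begin{equation}\label{eq:aut}
\Aut(A_M,\lambda_M)=\{\gamma\in\Gamma\mid\gamma M=M\}.
\end{equation}
By the uniformization theorem \cite[Theorem~6.30]{RZ96}, the morphism $M\mapsto(A_M,\lambda_M)$ maps each irreducible component of $\cN_\phi$ onto an irreducible component of $\cS_{g,\phi}$. Every component of $\cS_{g,\phi}$ arises in this way for some $(A_0,\lambda_0)$.

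\begin{proposition}\label{prop:iwahori}
Every irreducible component of $\cN_\phi$ has a $J$-translate that is stable under $I$.
\end{proposition}
\begin{proof}
Write $F=b\sigma$, and let $J_b$ be the group of similitudes of $N$ that commute with $F$. The perfection of $\cN$ is open and closed in an affine Deligne-Lusztig variety $X_\mu(b)$ for $\GSp_{2g}$ \cite[Proposition~3.11]{Zhu17}. The locus of type $\phi$ in $X_\mu(b)$ is the image of an Iwahori-level affine Deligne-Lusztig variety $X_w(b)$ under the projection $\pi$ from the affine flag variety \cite{Vie14,GH15}; see also \cite[\S1 and \S2.2]{ST26}.

Let $Z$ be a component of $\cN_\phi$. Since $\pi$ is quasi-compact, there is an irreducible component $Z'$ of $X_w(b)$ such that $\pi(Z')$ is dense in $Z$. Zhou and Zhu prove that the stabilizer in $J_b$ of any irreducible component of $X_w(b)$ is a parahoric subgroup \cite[\S3.1]{ZZ20}. As $\pi$ is equivariant, $Z$ is stable under an Iwahori subgroup of $J_b$. All of these are conjugate under the derived group $J$, and the stabilizer of the chain $L_\bullet$ is one of them.
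\end{proof}

Translating by $J$ only changes the chosen identification of isocrystals. It therefore suffices to study $I$-stable components.

\section{Structure of Iwahori-Stable Components}\label{sec:structure}

In this section, $p$ is any prime and $Z$ is an $I$-stable irreducible component of $\cN_\phi$. We first describe how $I$ acts on leading terms. We then define the depth of $Z$ and compare it with $\phi$. Finally, we introduce the ring that controls the generic automorphisms on $Z$.

\subsection{Leading Terms}

The chain $L_\bullet$ filters $N$, and $\gr N=\bigoplus_i L_i/L_{i+1}$ has a $k$-basis given by the classes $\be_i$ of the $e_i$. Submodules carry the induced filtration. For a Dieudonn\'e lattice $M$, the set of $i$ with $\be_i\in\gr M$ is a version of the semi-module of de Jong and Oort \cite{dJO00}.

Filter $\cE=\End_K(N)$ by
\[
\cE_n=\{\rho\in\cE\mid\rho L_i\subset L_{i+n}\text{ for all }i\}.
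\]
Then $\gr_n\cE$ consists of the operators $\be_i\mapsto\theta(i)\be_{i+n}$, where $\theta\colon\mathbb Z\to k$ has period $2g$. Let $U_{i,j}\in\cE_{j-i}$ be the map that sends $e_i$ to $e_j$ and kills $e_s$ for $s\not\equiv i$. We use the same symbol for its class in $\gr_{j-i}\cE$. The classes $U_{i,i+n}$, for $i$ modulo $2g$, form a basis of $\gr_n\cE$.

The adjoint involution $*$ and the $\sigma$-linear automorphism $\Phi(\rho)=F\rho F^{-1}$ preserve each $\cE_n$, and
\begin{equation}\label{eq:units}
U_{i,j}^*=\epsilon(i)\epsilon(j)U_{j',i'},\qquad \Phi(U_{i,j})=U_{i+g,j+g}.
\end{equation}
For $i<j$, define the \textbf{root operator}
\[
Y_{i,j}=\begin{cases}U_{i,j}-U_{i,j}^*&\text{if }j\not\equiv i',\\ U_{i,j}&\text{if }j\equiv i'.\end{cases}
\]
In both cases $Y_{i,j}^*=-Y_{i,j}$, and
\begin{equation}\label{eq:root}
Y_{i,j}\be_i=\be_j,\qquad Y_{i,j}\be_s=0\quad\text{unless $s\equiv i$ or $s\equiv j'$}.
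\end{equation}

\begin{lemma}\label{lem:lang}
Let $n\geq1$. In $\gr_n\cE$, each $Y_{i,i+n}$ is a $k$-linear combination of classes of elements $u-1$ with $u\in I\cap(1+\cE_n)$.
\end{lemma}
\begin{proof}
Let $G_n=\Sp(N)\cap(1+\cE_n)$ and $\mathfrak g_n=\{T\in\gr_n\cE\mid T^*=-T\}$. The map $u\mapsto u-1$ embeds $G_n/G_{n+1}$ in $\mathfrak g_n$. By Equation~\eqref{eq:units}, $*$ permutes the basis $U_{i,i+n}$ up to sign, and so the $Y_{i,i+n}$ span $\mathfrak g_n$. This is also true for $p=2$.

Let $\alpha\in W$. If $n\not\equiv0$, then $Y_{i,i+n}^2=0$, and hence $1+\alpha Y_{i,i+n}\in G_n$. If $n=2gm$, put $z=1+\alpha(-p)^m$. The diagonal element that multiplies $e_i$ by $z$ and $e_{i'}$ by $z^{-1}$ lies in $G_n$ and has class $\alpha Y_{i,i+n}$. Thus $G_n/G_{n+1}=\mathfrak g_n$.

Now $\Phi$ preserves $G_n$ and induces a $\sigma$-linear bijection of $\mathfrak g_n$. Therefore $\mathfrak g_n$ is spanned by its $\Phi$-fixed vectors, and $\Phi-1$ is surjective on it. Let $u\in G_n$ lift a fixed vector, so that $u^{-1}\Phi(u)\in G_m$ for some $m>n$. By surjectivity on $\mathfrak g_m$, we can multiply $u$ by an element of $G_m$ to obtain $u^{-1}\Phi(u)\in G_{m+1}$. In the limit we find a $\Phi$-fixed lift, and it lies in $I$.
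\end{proof}

\begin{corollary}\label{cor:stable}
Let $Y$ be a root operator.
\begin{enumerate}[label=(\roman*)]
\item If a $W$-submodule $H\subset N$ is stable under $I$, then $\gr H$ is stable under $Y$.
\item If a $W$-submodule $H\subset\cE$ is normalized by $I$, then $\gr H$ is stable under $T\mapsto[T,Y]$.
\item Statement (ii) also holds for subspaces of $\End_k(L_r/L_s)$, where $r<s\leq r+2g$, with the filtration defined by $L_\bullet$ and the operator induced by $Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:lang}, we may replace $Y$ by the class of $u-1$ for some $u\in I\cap(1+\cE_n)$. If $x\in H$ has class $\bar x$ in degree $m$, then $ux-x$ has class $Y\bar x$ in degree $m+n$. If $\rho\in H$ has class $T$ in degree $m$, then $u^{-1}\rho u-\rho$ has class $[T,Y]$ in degree $m+n$.
\end{proof}

\subsection{The Depth of a Component}

Since $Z$ is quasi-compact, its members all lie in one lattice.

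\begin{definition}
The \textbf{depth} of $Z$ is the least integer $c$ such that $M\subset L_{-c}$ for all $M\in Z$. We write $J_Z$ for the group of $\gamma\in J$ such that $\gamma M=M$ for all $M\in Z$.
\end{definition}

By self-duality, $c\geq0$ and every $M\in Z$ satisfies $L_c\subset M\subset L_{-c}$. Both inclusions have colength $c$.

\begin{lemma}\label{lem:hull}
We have $\sum_{M\in Z}M=L_{-c}$ and $\bigcap_{M\in Z}M=L_c$. For all $M$ in a dense open subset of $Z$, we have $M^+=L_{-c}$, and the stabilizer of $M$ in $J$ is $J_Z$.
\end{lemma}
\begin{proof}
The sum $H$ of the members of $Z$ is $I$-stable, and $\be_{-c}\in\gr H$ by the minimality of $c$. Corollary~\ref{cor:stable} and Equation~\eqref{eq:root} give $\be_j\in\gr H$ for all $j\geq-c$. Thus $H=L_{-c}$ by Nakayama's lemma. The statement about the intersection follows by duality.

There are finitely many superspecial lattices between $L_c$ and $L_{-c}$, and only $L_{-c}$ contains every member of $Z$. Hence $M^+=L_{-c}$ outside finitely many proper closed subsets of $Z$. For such $M$, the stabilizer of $M$ in $J$ is contained in that of $L_{-c}$. The latter acts on $L_{-c}/L_c$ through a finite group. It remains to remove the fixed loci of those elements of this finite group that do not fix $Z$ pointwise.
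\end{proof}

\subsection{The Final Filtration}

We now relate $c$ to $\phi$. The next lemma is essentially contained in the work of Harashita \cite{Har10} and Hoeve \cite{Hoe10}. We give a short proof by iterating $V^{-1}F$, as is done in \cite[\S4]{ABF24}.

\begin{lemma}\label{lem:final}
Let $M$ be a principally quasi-polarized Dieudonn\'e module of type $\phi$, and let $0\leq d\leq g/2$. Then $\phi(g-d)=0$ if and only if there is a superspecial lattice $\Lambda$ of colength at most $d$ in $M$ that contains $FM+VM$.
\end{lemma}
\begin{proof}
Suppose that $\phi(g-d)=0$, and put $H=\oM_{2g-d}$. Since $d\leq g-d$, we also have $\phi(d)=0$. Equation~\eqref{eq:final} gives $FH=\oM_{g-d}$ and $V^{-1}\oM_{g-d}=H$. Comparing dimensions, $H$ contains $\ker F$ and $\ker V$, and $FH=VH$. The preimage $\Lambda$ of $H$ therefore contains $FM+VM$. The lattices $F\Lambda$ and $V\Lambda$ contain $pM$ and agree modulo $pM$, so $\Lambda$ is superspecial.

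Conversely, given $\Lambda$, the subspace $H=\Lambda/pM$ contains $\ker F$ and satisfies $V^{-1}FH=H$. The subspaces $(V^{-1}F)^n\oM$ decrease, contain $H$, and belong to the final filtration. They stabilize at some $\oM_{2g-d_0}$ with $d_0\leq d$. This subspace contains $\ker F$, so its image under $F$ is $\oM_{g-d_0}$. Applying $V^{-1}$ gives $2g-d_0=2g-d_0-\phi(g-d_0)$. Hence $\phi(g-d)\leq\phi(g-d_0)=0$.
\end{proof}

\begin{proposition}\label{prop:depth}
The depth $c$ of $Z$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $2c\geq g$ if and only if $\phi(\lfloor g/2\rfloor+1)>0$.
\item For every $n\geq1$, we have $c\geq ng-\binom{n+1}{2}a(\phi)$.
\item If $\phi^n(g)>0$, then $2c>(n-1)g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $M\in Z$ with $M^+=L_{-c}$.

For (i), let $d=\lceil g/2\rceil-1$. We must show that $c\leq d$ if and only if $\phi(g-d)=0$. If $c\leq d$, then $FM+VM\subset L_{g-c}\subset L_c$, and Lemma~\ref{lem:final} applies with $\Lambda=L_c$. If $\phi(g-d)=0$, let $\Lambda$ be given by that lemma. Then $\Lambda^\vee$ is superspecial and contains $M$ with colength at most $d$. It contains $M^+$, so $c\leq d$.

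For (ii), put $M_i=\sum_{j=0}^iF^jV^{i-j}M$. Each operator $F^jV^{i-j}$ maps $M_1$ into $M_{i+1}$, so $M_i/M_{i+1}$ has length at most $(i+1)a(\phi)$. Thus $L_{-c}/M_n$ has length at most $c+\binom{n+1}2a(\phi)$. Its length is at least $ng$, because $M_n\subset L_{ng-c}$.

For (iii), note that $F^{n+1}\oM=\oM_{\phi^n(g)}\neq0$. Since $F^{n+1}M\subset L_{(n+1)g-c}$ and $L_{2g+c}\subset pM$, this forces $(n+1)g-c<2g+c$.
\end{proof}

\subsection{The Ring of a Component}

Define
\[
R=\{\rho\in\cE\mid\rho M\subset M\text{ for all }M\in Z\},\qquad \fc=\{\rho\in\cE\mid\rho L_{-c}\subset L_c\}.
\]
The $W$-algebra $R$ is normalized by $I$. Both $R$ and $\fc$ are stable under $*$, and $J_Z=J\cap R$. By Lemma~\ref{lem:hull}, $R$ preserves $L_{-c}$ and $L_c$. Thus $\fc$ is the kernel of the action of $R$ on $L_{-c}/L_c$.

It is convenient to view elements of $\gr\cE$ as bilinear forms. Define an alternating pairing on $\gr N$ by $(\be_i,\be_{i'})=\epsilon(i)$ and $(\be_i,\be_j)=0$ for $j\neq i'$. By Equation~\eqref{eq:units}, its adjoint involution on $\gr\cE$ is $*$. For $T\in\gr\cE$, put
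\[
\beta_T(x,y)=(x,Ty).
\]
If $T$ has degree $n$, then $\beta_T(\be_r,\be_s)$ vanishes unless $r+s+n=-1$, and the remaining values determine $T$. For every root operator $Y$, skew-adjointness gives
\begin{equation}\label{eq:leibniz}
\beta_{[T,Y]}(x,y)=\beta_T(Yx,y)+\beta_T(x,Yy).
\end{equation}

\begin{lemma}\label{lem:seed}
For all $T\in\gr R$, we have $\beta_T(\be_{-c},\be_{-c})=\beta_T(\be_{-c},\be_{g-c})=0$.
\end{lemma}
\begin{proof}
Choose $M\in Z$ with $\be_{-c}\in\gr M$. As $M$ is stable under $F$, we also have $\be_{g-c}\in\gr M$. Two vectors with leading terms $\be_i$ and $\be_{i'}$ pair to an element of valuation $-1$, so they cannot both lie in $M$. Hence $\gr M$ is isotropic. It is also stable under $T$, and the lemma follows.
\end{proof}

\section{Generic Automorphisms: Odd Characteristic}\label{sec:odd}

In this section we assume that $p$ is odd, and we keep the notation $Z$, $c$, $R$ and $\fc$. We use root operators to spread the vanishing in Lemma~\ref{lem:seed} to all of $\gr L_{-c}$. This determines $J_Z$, and the classification for $p\geq5$ then follows from Proposition~\ref{prop:depth}.

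\subsection{The pointwise stabilizer}

\begin{lemma}\label{lem:skew}
Every $\rho\in R$ with $\rho^*=-\rho$ lies in $\fc$.
\end{lemma}
\begin{proof}
Let $R^-$ be the module of skew-adjoint elements of $R$. It is normalized by $I$, so Corollary~\ref{cor:stable} applies to it. Let $T\in\gr R^-$, so that $\beta_T$ is symmetric. Fix $r>-c$ and put $Y=Y_{-c,r}$. Lemma~\ref{lem:seed} and Equation~\eqref{eq:leibniz} give
\[
0=\beta_{[T,Y]}(\be_{-c},\be_{-c})=2\beta_T(\be_{-c},\be_r).
\]
Thus $\beta_T(\be_{-c},y)=0$ for all $T\in\gr R^-$ and all $y\in\gr L_{-c}$. Using this for both $[T,Y]$ and $T$, we obtain
\[
0=\beta_{[T,Y]}(\be_{-c},y)=\beta_T(\be_r,y)+\beta_T(\be_{-c},Yy)=\beta_T(\be_r,y).
\]
Hence $\beta_T$ vanishes on $\gr L_{-c}\times\gr L_{-c}$. Equivalently, $T$ maps $\gr L_{-c}$ into $\gr L_c$.

Now let $\rho\in R^-\cap\cE_n$ have class $T\in\gr_n\cE$. By what we have shown, each $U_{i,i+n}$ that occurs in $T$ lies in $\fc$. So $T$ is the class of some $\rho_1\in\fc\cap\cE_n$, and
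\[
\rho-\tfrac12(\rho_1-\rho_1^*)\in R^-\cap\cE_{n+1}.
\]
Since $\cE_{2c}\subset\fc$, the lemma follows by descending induction on $n$.
\end{proof}

\begin{lemma}\label{lem:local}
If $c>0$, then $R/\fc$ is a commutative local ring on which $*$ acts trivially.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:skew}, $\rho-\rho^*\in\fc$ for all $\rho\in R$. The anti-automorphism $*$ is therefore trivial on $R/\fc$, and so this ring is commutative.

Let $H=L_{-c}/(L_c+pL_{-c})$, and let $C$ be the image of $R$ in $\End_k(H)$. Then $C$ and $\gr C$ are commutative. By Corollary~\ref{cor:stable}(iii), every $T\in\gr C$ and every root operator $Y$ satisfy
\[
0=[T,[T,Y]]=T^2Y-2TYT+YT^2.
\]
Suppose that $\gr C$ has a nonzero element of negative degree, and choose such a $T$ of least degree. Then $T^2=0$. Choose basis vectors of $\gr H$ with $T\be_j=\theta\be_i$, where $\theta\neq0$ and $i<j$. For $Y=Y_{i,j}$, we find $TYT\be_j=\theta^2\be_i\neq0$, which is a contradiction.

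Next, let $T\in\gr C$ have degree $0$, and write $T\be_i=\theta(i)\be_i$. For $i<j$, we have
\[
0=[T,[T,Y_{i,j}]]\be_i=(\theta(j)-\theta(i))^2\be_j,
\]
so $T$ is a scalar. We conclude that every $\rho\in R$ acts on $H$ as the sum of a scalar and a nilpotent operator. An endomorphism of $L_{-c}/L_c$ that is nilpotent modulo $p$ is nilpotent. Hence every element of $R/\fc$ is a unit or is nilpotent, and the ring is local.
\end{proof}

\begin{proposition}\label{prop:JZ}
We have $J_Z=\{\gamma\in J\mid\gamma\in\pm1+\fc\}$.
\end{proposition}
\begin{proof}
The right side lies in $J\cap R=J_Z$. If $c=0$, then $\fc=R$ and there is nothing more to prove. Otherwise, let $\gamma\in J_Z$. By Lemma~\ref{lem:local}, we have $\gamma^2=\gamma^*\gamma=1$ in the local ring $R/\fc$. Since $2$ is a unit, one of $\gamma+1$ and $\gamma-1$ is a unit in this ring, and the other is zero.
\end{proof}

These results combine to give the generic automorphism group on every component.

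\begin{theorem}\label{thm:generic}
Let $p$ be odd and let $\phi$ be any elementary sequence. For all $(A,\lambda)$ in a dense open subset of $\cS_{g,\phi}$, the minimal isogeny induces an identification
\[
\Aut(A,\lambda)=\{\gamma\in\Aut(\widetilde A,\widetilde\lambda)\mid\gamma\text{ acts on }\ker\widetilde\lambda\text{ as }\pm1\}.
\]
The same holds for the associated quasi-polarized $p$-divisible groups.
\end{theorem}
\begin{proof}
By Section~\ref{sec:unif}, it suffices to consider $(A_M,\lambda_M)$ for $M$ in the open subset of $Z$ given by Lemma~\ref{lem:hull}. There, $\widetilde A$ has Dieudonn\'e module $L_{-c}$, and $\ker\widetilde\lambda$ has Dieudonn\'e module $L_{-c}/L_c$. The stabilizer of $M$ is $J_Z$, so the statement for $p$-divisible groups is Proposition~\ref{prop:JZ}. Intersecting with $\Gamma$ and using Equation~\eqref{eq:aut} gives the statement for abelian varieties.
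\end{proof}

Recall that a root of unity $\zeta\neq1$ satisfies
\begin{equation}\label{eq:roots}
\ord(\zeta-1)\leq 1/(p-1).
\end{equation}

\begin{corollary}\label{cor:torsion}
Suppose that $p\geq5$ and $2c\geq g$, or that $p=3$ and $c\geq g$. Then $\pm1$ are the only elements of finite order in $J_Z$.
\end{corollary}
\begin{proof}
Put $m=1$ in the first case and $m=2$ in the second, so that $L_c\subset F^mL_{-c}$. Let $\gamma\in J_Z$ have finite order. After changing its sign, Proposition~\ref{prop:JZ} gives $(\gamma-1)L_{-c}\subset F^mL_{-c}$. As $\gamma$ commutes with $F$, it follows that $(\gamma-1)^2L_{-c}\subset p^mL_{-c}$. Every eigenvalue $\zeta$ of $\gamma$ thus satisfies $\ord(\zeta-1)\geq m/2>1/(p-1)$. Hence $\gamma=1$.
\end{proof}

\subsection{Ekedahl-Oort strata}

We can now classify the strata for $p\geq5$.

\begin{theorem}\label{thm:classification}
Let $p\geq5$ and suppose that $\cS_{g,\phi}$ is nonempty. Then Oort's conjecture holds on $\cS_{g,\phi}$ if and only if $\phi(\lfloor g/2\rfloor+1)>0$. In particular, it holds whenever $\cA_{g,\phi}\not\subset\cS_g$.
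\end{theorem}
\begin{proof}
Let $Z$ be an $I$-stable component of $\cN_\phi$. If $\phi(\lfloor g/2\rfloor+1)>0$, then $2c\geq g$ by Proposition~\ref{prop:depth}. By Lemma~\ref{lem:hull}, the finite group $\Aut(A_M,\lambda_M)$ lies in $J_Z$ for generic $M\in Z$. It equals $\{\pm1\}$ by Corollary~\ref{cor:torsion}.

Suppose instead that $\phi(\lfloor g/2\rfloor+1)=0$, so that $2c<g$. Let $N_2$ be the span of the $e_i$ for which the residue of $i$ modulo $g$ lies in $\{c,\dots,g-c-1\}$. Let $N_1$ be the span of the other $e_i$. Both sets of indices are stable under $i\mapsto i+g$ and $i\mapsto i'$. Hence $L_0$ is the orthogonal sum of the self-dual superspecial modules $L_0\cap N_1$ and $L_0\cap N_2$. Moreover,
\[
L_{-c}\cap N_2=L_0\cap N_2=L_c\cap N_2\neq0.
\]
Let $E$ be a supersingular elliptic curve, and take $A_0=E^{2c}\times E^{g-2c}$ with the product polarization. Identify the Dieudonn\'e modules of its two factors with $L_0\cap N_1$ and $L_0\cap N_2$. The element $\gamma=\operatorname{diag}(1,\dots,1,-1)$ of $\Gamma$ satisfies $(\gamma-1)L_{-c}\subset L_0\cap N_2\subset L_c$. It therefore fixes every $M\in Z$, and $\gamma\neq\pm1$ since $g\geq2$. So the conjecture fails on the image of $Z$.

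Finally, if $\phi(\lfloor g/2\rfloor+1)=0$, then every module of type $\phi$ contains a superspecial lattice by Lemma~\ref{lem:final}. Thus $\cA_{g,\phi}\subset\cS_g$, which proves the last statement.
\end{proof}

\begin{corollary}\label{cor:dimension}
Let $p\geq5$, and consider the $\phi$ for which $\cS_{g,\phi}$ is nonempty and satisfies Oort's conjecture. The smallest value of $\dim\cA_{g,\phi}$ is $g/2$ if $g$ is even, and $(g+3)/2$ if $g$ is odd.
\end{corollary}
\begin{proof}
We use exponents to denote repeated entries. If $g=2m$, the condition $\phi(m+1)>0$ forces $\dim\cA_{g,\phi}\geq m$. Equality holds for $(0^m,1^m)$, and this stratum lies in $\cS_g$ by Lemma~\ref{lem:final}.

If $g=2m+1$, the condition forces $\dim\cA_{g,\phi}\geq m+1$, with equality only for $\phi_1=(0^m,1^{m+1})$. The stratum of $\phi_2=(0^m,1^m,2)$ has dimension $m+2$. It remains to show that $\cS_{g,\phi_1}$ is empty and that $\cS_{g,\phi_2}$ is not.

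For any $\phi$, call $i\in\{1,\dots,2g\}$ a jump if $\phi(i)>\phi(i-1)$. Put $\pi(i)=\phi(i)$ at jumps and $\pi(i)=g+i-\phi(i)$ elsewhere. On the free $W$-module with basis $x_1,\dots,x_{2g}$, put $Fx_i=\pm x_{\pi(i)}$ at jumps and $Fx_i=\pm px_{\pi(i)}$ elsewhere. The involution $i\mapsto2g+1-i$ commutes with $\pi$ and exchanges jumps with non-jumps. For suitable signs, an antidiagonal form therefore makes this a principally quasi-polarized module of type $\phi$.

For $\phi_1$, the permutation $\pi$ consists of the cycle
\[
(1,\ g+1,\ 2,\ g+2,\ \dots,\ m,\ g+m,\ m+1)
\]
and its image under the involution. Along this cycle jumps and non-jumps alternate, apart from one pair of consecutive jumps. Modulo $p$, we thus obtain the module of the minimal $p$-divisible group with slopes $m/g$ and $(m+1)/g$. A minimal $p$-divisible group is determined by its $p$-torsion \cite{Oor05}, so $\cS_{g,\phi_1}$ is empty. Passing to $\phi_2$ composes $\pi$ with the transposition of $g$ and $g+1$, which merges the two cycles. The resulting module is isoclinic, and hence supersingular.
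\end{proof}

\subsection{Example: $p=3$ and $g=4$}\label{sec:example}

The following example shows that Theorem~\ref{thm:classification} does not extend to $p=3$. Let $\phi$ be $(0,0,1,1)$ or $(0,0,1,2)$. Lemma~\ref{lem:final} and Proposition~\ref{prop:depth}(i) give $c=2$, so $L_{-c}^\vee=FL_{-c}$.

Take $A_0=E^4$, and let $\omega\in\Gamma$ act diagonally by an automorphism of $E$ of order $3$. Let $C\subset\mathbb F_3^4$ be the span of $(1,1,1,0)$ and $(0,1,-1,1)$, so that $C=C^\perp$. Let $\Lambda$ be the preimage of $C\otimes k$ in $F^{-1}L_0$, where $F^{-1}L_0/L_0=k^4$. Each of $F\Lambda$, $V\Lambda$, $(\omega-1)\Lambda$ and $\Lambda^\vee$ is the preimage of $C\otimes k\subset L_0/FL_0$. Hence $\Lambda=jL_{-c}$ for some $j\in J$, and $\omega$ acts trivially on $\Lambda/\Lambda^\vee$. Every point of the component $jZ$ therefore has an automorphism of order $3$.

\section{Generic Automorphisms: Characteristics Two and Three}\label{sec:small}

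Corollary~\ref{cor:torsion} already treats components of large depth when $p=3$. For $p=2$ it is not enough to control skew-adjoint elements, since an involution in $J$ is self-adjoint and can be congruent to $1$ modulo $p$. In this section we use the second vanishing in Lemma~\ref{lem:seed} to bound all the endomorphisms of a component. We then return to Ekedahl-Oort strata.

\subsection{Endomorphisms of small degree}

Let $p$ be any prime, and assume that $g\geq4$. Let $R_0$ be the $W$-span of the elements of $R$ that commute with $F$. It contains $W$ and $J_Z$, it is normalized by $I$, and $\Phi(R_0)=R_0$.

For integers $x$ and $y$, we say that $[x,y]$ is \textbf{null} if
\[
\beta_T(\be_{x-c},\be_{y+g-c})=0\qquad\text{for all }T\in\gr R_0.
\]
The \textbf{level} of $[x,y]$ is $m=x+y$. Pairs of level $m$ detect the elements of degree $n=2c-g-1-m$. We call $m$ \textbf{central} if $2g$ divides this $n$. By Lemma~\ref{lem:seed}, $[0,0]$ and $[0,-g]$ are null.

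\begin{lemma}\label{lem:moves}
Suppose that $[x,y]$ is null.
\begin{enumerate}[label=(\roman*)]
\item The pairs $[x+g,y-g]$ and $[x-g,y+g]$ are null.
\item If $|x-y|<g$, $d\geq1$, and $x+y+d$ is not central, then $[x+d,y]$ and $[x,y+d]$ are null.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=x-c$ and $s=y+g-c$. Being null means that $U_{s,r'}$ occurs in no element of $\gr R_0$. So (i) follows from Equation~\eqref{eq:units} and the equality $\Phi(R_0)=R_0$.

The hypotheses of (ii) give $r\not\equiv s$ and $r+s+d\not\equiv-1$. By Equation~\eqref{eq:root}, $Y_{r,r+d}$ sends $\be_r$ to $\be_{r+d}$ and kills $\be_s$. Likewise, $Y_{s,s+d}$ sends $\be_s$ to $\be_{s+d}$ and kills $\be_r$. Now apply Corollary~\ref{cor:stable} and Equation~\eqref{eq:leibniz}.
\end{proof}

We treat non-central and central levels in separate lemmas.

\begin{lemma}\label{lem:noncentral}
If $n\leq2c-2g$ and $n\not\equiv0$, then $\gr_nR_0=0$.
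\end{lemma}
\begin{proof}
We claim that $[x,y]$ is null whenever $x,y\geq0$, $|x-y|\leq g$, and $m=x+y$ is not central, with the possible exception of $[1,1]$ when $1$ is central. We use Lemma~\ref{lem:moves}(ii) and induction on $m$. If $xy=0$, we start from $[0,0]$. Otherwise we may assume by symmetry that $x\geq y\geq1$, and there are two cases.
\begin{itemize}
\item Suppose that $m-1$ is not central. We start from $[x-1,y]$, unless that pair is the exception. In that event $[x,y]=[2,1]$, and we start from $[2,0]$.
\item Suppose that $m-1$ is central. Then $x\geq2$, as $[x,y]$ is not the exception. We start from $[x-2,y]$. Its level is not central, and it is not the exception because $1$ and $3$ cannot both be central.
\end{itemize}
In each case the coordinates of the starting pair differ by less than $g$. This proves the claim.

The degree $n$ corresponds to a non-central level $m\geq g-1\geq3$. The claim applies to $[x,m-x]$ for at least $g$ consecutive values of $x$. By Lemma~\ref{lem:moves}(i), every pair of level $m$ is null.
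\end{proof}

\begin{lemma}\label{lem:central}
If $n\leq2c-2g$ and $n=2gj$, then every element of $\gr_nR_0$ is a scalar multiple of the class of $p^j$.
\end{lemma}
\begin{proof}
Write $T\in\gr_nR_0$ as $T\be_i=\theta(i)\be_{i+n}$. We must show that $\theta$ is constant. Let $m\geq g-1$ be the central level that corresponds to $n$.

Suppose that $[0,y]$ is null and $y<m$. Put $s=y+g-c$ and $Y=Y_{s,s+m-y}$. Since $s+m-y+n=c-1=(-c)'$, we have
\[
[T,Y]\be_s=(\theta(c-1)-\theta(s))\,\be_{(-c)'}.
\]
As $[T,Y]\in\gr R_0$ and $[0,y]$ is null, it follows that
\begin{equation}\label{eq:theta}
\theta(y+g-c)=\theta(c-1).
\end{equation}
This applies to $y=-g$. By Lemma~\ref{lem:moves}(ii), it also applies to every non-central $y$ with $0\leq y<g$. If $y$ is central, then $y+g-c\equiv c-1$, and Equation~\eqref{eq:theta} is automatic.

Thus $\theta$ is constant on $\{-c\}\cup\{g-c,\dots,2g-c-1\}$. Applying this to $\Phi^{-1}(T)$ shows that $\theta$ is also constant on the translate of this set by $g$. The two sets both contain $g-c$, and together they cover all residues modulo $2g$.
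\end{proof}

\begin{proposition}\label{prop:two}
Let $g\geq4$. Then $R_0\subset W+\cE_{2c-2g+1}$. If moreover $c\geq2g$, then $\pm1$ are the only elements of finite order in $J_Z$.
\end{proposition}
\begin{proof}
Suppose that $\rho\in R_0$ has a nonzero leading term of degree at most $2c-2g$. By Lemmas~\ref{lem:noncentral} and~\ref{lem:central}, this term is a multiple of the class of some $p^j$. Here $j\geq0$, because $\rho$ preserves $L_{-c}$. Subtracting an element of $W$ therefore raises the degree, and the first statement follows by induction.

Now let $c\geq2g$, and let $\gamma\in J_Z$ have finite order. Choose $\alpha\in W$ with $\gamma-\alpha\in\cE_{2g+1}$. Then $(\gamma-\alpha)^{2g}L_0\subset p^{2g+1}L_0$, so every eigenvalue $\zeta$ of $\gamma$ satisfies $\ord(\zeta-\alpha)>1$. By Inequality~\eqref{eq:roots}, all the eigenvalues are equal. Hence $\gamma$ is a scalar in $\Sp(N)$, and $\gamma=\pm1$.
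\end{proof}

\subsection{Ekedahl-Oort strata}

\begin{theorem}\label{thm:small}
Oort's conjecture holds on $\cS_{g,\phi}$ in each of the following cases.
\begin{enumerate}[label=(\Alph*)]
\item $p=3$, and either $a(\phi)\leq g/3$ or $\phi^3(g)>0$.
\item $p=2$, and either $a(\phi)\leq g/5$ or $\phi^5(g)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\cS_{g,\phi}$ is nonempty. Then the $p$-rank is zero, so $\phi(i)<i$ for $1\leq i\leq g$. Let $Z$ be an $I$-stable component of $\cN_\phi$. As in the proof of Theorem~\ref{thm:classification}, it suffices to show that $\pm1$ are the only elements of finite order in $J_Z$.

In case (A), Proposition~\ref{prop:depth} gives $c\geq2g-3a(\phi)\geq g$ under the first condition, and $c>g$ under the second. Corollary~\ref{cor:torsion} then applies.

In case (B), it gives $c\geq4g-10a(\phi)\geq2g$ under the first condition, and $c>2g$ under the second. Either condition forces $g\geq5$, so Proposition~\ref{prop:two} applies.
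\end{proof}

\begin{corollary}\label{cor:density}
For every prime $p$, the proportion of the $2^{g-1}$ strata of $p$-rank zero for which Oort's conjecture fails on $\cS_{g,\phi}$ tends to zero exponentially in $g$.
\end{corollary}
\begin{proof}
Choose $\phi$ uniformly at random subject to $\phi(1)=0$. Then $\phi(i)$ is a sum of $i-1$ independent uniform variables in $\{0,1\}$. By Hoeffding's inequality, outside an event of exponentially small probability, we have $\phi(i)\geq i/3$ for all $g/81\leq i\leq g$. For such $\phi$, both $\phi^5(g)$ and $\phi(\lfloor g/2\rfloor+1)$ are positive. Now apply Theorems~\ref{thm:classification} and~\ref{thm:small}.
\end{proof}

Muller \cite{Mul26} shows, for odd $p$, that almost all strata of $p$-rank zero meet $\cS_g$. The corollary is therefore not explained by empty intersections.

\subsection{Concluding remarks}

The locus of $a$-number one is dense in $\cS_g$ \cite[4.9]{LO98}. On this locus, Theorems~\ref{thm:classification} and~\ref{thm:small} give the original conjecture for $p\geq5$ and $g\geq2$, for $p=3$ and $g\geq3$, and for $p=2$ and $g\geq5$. The counterexample for $(g,p)=(4,2)$ in \cite{KY24} shows that the bound $g/5$ in Theorem~\ref{thm:small} cannot be replaced by $g/4$.

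The construction in the proof of Theorem~\ref{thm:classification} works for every prime, so the conjecture always fails when $\phi(\lfloor g/2\rfloor+1)=0$. For $p=2$ and $p=3$, we do not classify the strata that satisfy neither this equality nor the conditions of Theorem~\ref{thm:small}.

\end{document}
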